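\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\chr}{char}

\title[General Quadrics and LG-Quadratic Algebras]{General Quadrics and the LG-Quadratic Property in Exterior Algebras and Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

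\begin{abstract}
We prove that over an algebraically closed field, the defining ideal of an LG-quadratic quotient of an exterior algebra is zero or contains a quadric of rank two. We deduce that $t\ge1$ very general quadrics in $n$ exterior variables define a Koszul algebra that is not LG-quadratic exactly when $n(n-2)/4\le t\le\binom{n-2}{2}$. The first case, $n=t=6$, is a theorem of McCullough and Mere. We also solve the corresponding problem for polynomial rings in characteristic other than two, where the answer is $n\ge5$ and $n(n+2)/4\le t\le\binom n2$. This gives commutative Koszul algebras with non-obstructed $h$-polynomial that are not LG-quadratic, as sought by Conca.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field, and let $E=\bigwedge_\K\langle e_1,\ldots,e_n\rangle$ and $S=\K[x_1,\ldots,x_n]$. For graded quotients of either ring there are implications
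\[\text{G-quadratic}\Rightarrow\text{LG-quadratic}\Rightarrow\text{Koszul}.\]
The goal of this paper is to determine, for all $n$ and $t$, whether $t$ general quadrics define an LG-quadratic algebra.

The LG-quadratic property is hard to rule out, since it allows any number of additional variables, any coordinates, and any monomial order. Conca \cite[Example 1.20]{Conca14} found a commutative Koszul algebra that is not LG-quadratic. It is \emph{obstructed}: no quadratic monomial ideal has the same $h$-polynomial. At the end of \cite[Section 1]{Conca14} he asks for a non-obstructed example. McCullough and Mere \cite[Section 5]{MM} gave one among quotients of exterior algebras, namely the algebra defined by six generic quadrics in six variables over $\mathbb C$. They asked whether generic quadrics also give commutative examples. For recent results on these classes of algebras, see \cite{DAli} and \cite{MMM}.

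Our main results are Theorems~\ref{mainE} and \ref{mainS}. For $t\ge1$ very general quadrics they give the following necessary and sufficient conditions.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
 & in $E$ & in $S$, with $\chr\K\ne2$\\
\midrule
Koszul & $t\ge n(n-2)/4$ & $t\le n$ or $t\ge n(n+2)/4$\\
LG-quadratic & $t>\binom{n-2}{2}$ & $t\le n$, $t>\binom n2$, or $(n,t)=(4,6)$\\
\bottomrule
\end{tabular}
\end{center}
The thresholds in the first row come from Fr\"oberg and L\"ofwall \cite[Theorems 7.1 and 10.2]{FL02}; we include a short proof that works in all characteristics. The second row is the contribution of this paper. The range between the two thresholds contains $n^2/4-O(n)$ values of $t$, and all of the resulting algebras are Artinian and non-obstructed.

The two rings require different methods. McCullough and Mere show that an ideal of an exterior algebra contains a quadric of rank two if its initial ideal is the edge ideal of one of three particular graphs. We show that this holds for every graph with an edge (Theorem~\ref{ranktwo}). The proof uses the relation between resonance and Koszul modules due to Papadima and Suciu \cite{PS15}. In a polynomial ring no such bound on rank exists, because a single quadric is a Gr\"obner basis. There we determine all lifts of the algebras in question. The use of negative tangent vectors to control lifts is classical \cite{Pinkham}. That general Artinian algebras may have only trivial negative tangents goes back to Iarrobino and Emsalem \cite{IE78} and to Shafarevich \cite{Sha90}; see also \cite{Jel19}. Shafarevich's results concern Hilbert functions $(1,n,s)$ with $s\le(n-1)(n-2)/6+2$, whereas we need $s$ as large as $n^2/4$.

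Section~\ref{back} sets up notation. Section~\ref{rank} proves the theorem on quadrics of rank two, and Section~\ref{ext} applies it to general quadrics in $E$. Section~\ref{poly} treats polynomial rings, apart from one case that occupies Section~\ref{nine}. Section~\ref{examples} gives examples.

\section{Background}\label{back}

Let $V$ be a $\K$-vector space of dimension $n$, and identify $E=\bigwedge V$ and $S=\Sym V$. In statements that apply to both rings we write $T$ for either one. Defining ideals are graded and contain no linear forms. We write $\HS_R(\zeta)$ for the Hilbert series of $R$. A quadric in $E$ has \emph{rank two} if it is a nonzero product of two linear forms.

\subsection{Gr\"obner bases}
Given a monomial order, we number the variables so that $x_1<\cdots<x_n$, or $e_1<\cdots<e_n$. A monomial is \emph{standard} if it is not in the initial ideal $\ini(I)$. Every monomial in $\ini(I)$ is congruent modulo $I$ to a unique combination of smaller standard monomials, its \emph{normal form}. We will often use that a quadratic monomial smaller than $x_1x_j$ involves only $x_1,\ldots,x_{j-1}$, and likewise in $E$. A substitution that replaces each variable by a nonzero multiple of itself plus a combination of smaller variables does not change $\ini(I)$. See \cite{AHH97} for Gr\"obner bases in $E$.

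\subsection{Lifts and Koszul algebras}
A linear form $\ell$ is \emph{regular} on a quotient $A$ of an exterior algebra if $(0:_A\ell)=\ell A$. For commutative algebras the word has its usual meaning. An algebra $A$, of the same kind as $R$, is a \emph{lift} of $R$ if $R$ is the quotient of $A$ by a regular sequence of linear forms. An algebra is \emph{G-quadratic} if its defining ideal has an initial ideal generated by quadrics, for some coordinates and some monomial order. It is \emph{LG-quadratic} if it has a G-quadratic lift.

The algebra $R$ is \emph{Koszul} if $\tor^R_i(\K,\K)_j=0$ for $i\ne j$. In that case its Poincar\'e series is $1/\HS_R(-\zeta)$, which therefore has nonnegative coefficients \cite{PP05}. LG-quadratic algebras are Koszul; see \cite[Section 1]{Conca14} and \cite[Section 3]{MM}.

\subsection{General quadrics}
For $W\in\Gr(t,T_2)$ with $t\ge1$, we set
\[I=(W),\qquad R=T/I,\qquad s=\dim R_2=\dim T_2-t.\]
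A property holds for \emph{general} $W$ if it holds on a dense open subset of the Grassmannian. It holds for \emph{very general} $W$ if it holds on a countable intersection of such subsets. When using the latter term we take $\K$ to be uncountable; see however Example~\ref{rational}.

\section{Quadrics of rank two in LG-quadratic algebras}\label{rank}

In this section we prove the following necessary condition, which requires no genericity and holds in every characteristic.

\begin{thm}\label{ranktwo}
If $E/I$ is LG-quadratic and $I\ne0$, then $I$ contains a quadric of rank two.
\end{thm}

The main point is that the conclusion passes from a regular quotient back to the original algebra. This is because it can be read from the Betti numbers. The following lemma is a form of the description of the support of a Koszul module in \cite{PS15}.

\begin{lem}\label{strand}
Let $R=E/I$. Then $I$ contains a quadric of rank two if and only if $\tor_i^E(R,\K)_{i+1}\ne0$ for infinitely many $i$.
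\end{lem}

\begin{proof}
Let $P=\Sym V^*$. The Cartan complex, with terms $E\otimes P_i^*$, is the minimal free resolution of $\K$ over $E$ \cite{AHH97}. Hence $N=\bigoplus_i(\tor_i^E(R,\K)_{i+1})^*$ is the middle homology of a complex of free $P$-modules
\[R_2^*\otimes P\to R_1^*\otimes P\to P,\]
whose fiber at $a\in V$ is dual to $R_0\xrightarrow{a}R_1\xrightarrow{a}R_2$. Near a point $a\ne0$ the map to $P$ is split surjective, so the middle homology commutes with passage to the fiber. Thus $a$ is in the support of $N$ if and only if $ab\in I$ for some $b\in V\setminus\K a$. Finally, the finitely generated graded module $N$ has infinite dimension over $\K$ if and only if its support contains a nonzero point.
\end{proof}

\begin{lem}\label{updown}
Let $\ell\in V$ be regular on $R=E/I$, and let $\overline I$ be the image of $I$ in $\overline E=E/(\ell)$. Then $I$ contains a quadric of rank two if and only if $\overline I$ does.
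\end{lem}

\begin{proof}
The complex $\cdots\xrightarrow{\ell}E(-1)\xrightarrow{\ell}E$ resolves $\overline E$, so $\tor_i^E(R,\overline E)=0$ for $i>0$. A minimal free resolution of $R$ over $E$ therefore reduces to one of $\overline E/\overline I$ over $\overline E$. The graded Betti numbers agree, and Lemma~\ref{strand} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranktwo}]
By Lemma~\ref{updown} we may replace $R=E/I$ by a G-quadratic lift. So assume that $M=\ini(I)\ne0$ is generated by quadrics. We use induction on the number of variables.

Suppose first that $e_1$ divides no minimal generator of $M$. Since $\ini(I+(e_1))\supseteq M+(e_1)$, we have $\dim_\K R/e_1R\le\frac12\dim_\K R$. Since $e_1R\subseteq(0:_Re_1)$, we also have $\dim_\K e_1R\le\frac12\dim_\K R$. Both inequalities, and hence both inclusions, are equalities. Thus $e_1$ is regular on $R$, and the image of $I$ in $E/(e_1)$ has a nonzero quadratic initial ideal. We conclude by induction and Lemma~\ref{updown}.

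Otherwise, let $j$ be the least index with $e_1e_j$ a generator of $M$. Subtracting its normal form from $e_1e_j$ gives an element $e_1\ell+q\in I$, where $e_1\ell\ne0$ and $q$ is a combination of standard monomials $e_ae_b$ with $1<a<b<j$. For each of these, $e_1e_a$ and $e_1e_b$ are standard too. As $M$ is quadratic, $e_1e_ae_b$ is standard. But $e_1q=e_1(e_1\ell+q)\in I$, so $q=0$ and $e_1\ell\in I$.
\end{proof}

\section{General quadrics in an exterior algebra}\label{ext}

We now come to the first classification.

\begin{thm}\label{mainE}
Let $1\le t\le\binom n2$, let $W\in\Gr(t,E_2)$, and let $R=E/(W)$.
\begin{enumerate}
\item For general $W$, the algebra $R$ is LG-quadratic if and only if it is G-quadratic, if and only if $t>\binom{n-2}2$.
\item For very general $W$, the algebra $R$ is Koszul if and only if $t\ge n(n-2)/4$.
\end{enumerate}
In particular, for very general $W$, the algebra $R$ is Koszul and not LG-quadratic if and only if $n(n-2)/4\le t\le\binom{n-2}2$.
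\end{thm}

In terms of $s$, the inequalities in (1) and (2) are $s\le2n-4$ and $s\le n^2/4$. Theorem~\ref{ranktwo} supplies the obstruction in (1), and the next lemma shows that it is the only one. For (2) we need the dimension of $R_3$. We state the lemmas for both $E$ and $S$. For $S$, the first is due to Conca \cite{Conca00} and the second to Hochster and Laksov \cite{HL87}.

\begin{lem}\label{Gquad}
Put $r=2$ if $T=E$ and $r=1$ if $T=S$, and let $W$ be general. Then $W$ contains the line $U^2$ for some $U\in\Gr(r,V)$ if and only if $s\le r(n-r)$. In that case $R$ is G-quadratic.
\end{lem}

\begin{proof}
The lines $U^2$ form a Grassmannian or a Veronese variety of dimension $r(n-r)$ in the projective space of quadrics. It misses a general linear space of codimension $s>r(n-r)$, and it meets every linear space of codimension $s\le r(n-r)$.

In the latter case, the variety of pairs $(U,W)$ with $U^2\subseteq W$ maps onto $\Gr(t,T_2)$. It is irreducible, being a Grassmann bundle over $\Gr(r,V)$. The condition $W+UV=T_2$ defines an open subset, which is nonempty because $\dim UV/U^2=r(n-r)\ge s$. So a general $W$ belongs to such a pair. Let the $r$ smallest variables span $U$, and use the reverse lexicographic order. Then $\ini(I)$ contains $U^2$ and all quadratic monomials in the other variables. Every cubic monomial is divisible by one of these, so $\ini(I)$ is generated by quadrics.
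\end{proof}

\begin{lem}\label{cubics}
Let $W$ be general. If $T=S$, or if $T=E$ and $n\ge6$, then $\dim R_3=\max\{0,\dim T_3-nt\}$. If $T=E$ and $n=5$, then $\dim R_3\le\max\{0,7-3t,8-4t,10-5t\}$.
\end{lem}

\begin{proof}
A nonzero $\alpha\in T_3^*$ induces a map $T_2\to V^*$, of rank $m$ say, and $\alpha\in R_3^*$ if and only if $W$ is in its kernel. The set of such $W$ is empty or has codimension $mt$. Moreover, $\alpha$ comes from the exterior or symmetric algebra on an $m$-dimensional quotient of $V$. So the forms $\alpha$ with given $m$ have dimension at most $c(m)+m(n-m)$, where $c(m)=\binom m3$ for $E$ and $c(m)=\binom{m+2}3$ for $S$. For $E$ we must have $m\ge3$. Counting pairs $(\alpha,W)$ gives
\[\dim R_3\le\max_m\{0,f(m)\},\qquad f(m)=c(m)+m(n-m-t).\]
This is the stated bound for $E$ and $n=5$. The quantity $f(m)/m-(n-t)$ equals $(m^2-9m+2)/6$ for $E$ and $(m-1)(m-2)/6$ for $S$. In the remaining cases it is largest at $m=n$, so $f(m)\le\max\{0,f(n)\}$. Since $f(n)=\dim T_3-nt$ is also a lower bound for $\dim R_3$, the result follows.
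\end{proof}

\begin{lem}\label{koszul}
If $s\le n^2/4$, then $R_3=0$ for general $W$, and $R$ is Koszul for very general $W$. If $s>n^2/4$ and $R_3=0$, then $R$ is not Koszul.
\end{lem}

\begin{proof}
Suppose $s\le n^2/4$. Split the variables into sets of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, and choose $s$ products of one variable from each set. The other quadratic monomials define a Koszul algebra with Hilbert series $1+n\zeta+s\zeta^2$. Over the open set where $R_3=0$, the algebras $R$ form a flat family, so each $\dim\tor_i^R(\K,\K)_j$ is upper semicontinuous. This proves the first statement.

If $s>n^2/4$, write $n=2\sqrt s\cos\omega$ with $0<\omega<\pi$. The coefficients of $1/(1-n\zeta+s\zeta^2)$ are $s^{i/2}\sin((i+1)\omega)/\sin\omega$, and some of them are negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainE}]
Part (1) follows from Theorem~\ref{ranktwo} and Lemma~\ref{Gquad}. For (2), by Lemma~\ref{koszul} it remains to show that $R$ is not Koszul when $W$ is general and $R_3\ne0$. Here $n\ge5$, since one general quadric generates $E_3$ when $n\le4$. By Lemma~\ref{cubics}, either $\dim R_3=\binom n3-nt$, or $(n,t)=(5,2)$ and $\dim R_3=1$.

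In the second case $R_4=0$, because a standard monomial of degree four has four standard cubic divisors. The coefficient of $\zeta^6$ in $1/(1-5\zeta+8\zeta^2-\zeta^3)$ is $-26$, so $R$ is not Koszul.

In the first case, suppose $R$ is Koszul. The relations of its quadratic dual are combinations of commutators, so the dual is the enveloping algebra of a graded Lie algebra $\mathfrak g$ generated in degree one. The Poincar\'e--Birkhoff--Witt theorem gives
\[\HS_R(-\zeta)=\prod_{i\ge1}(1-\zeta^i)^{\dim\mathfrak g_i}.\]
Comparing coefficients, we find $\dim\mathfrak g_1=n$, $\dim\mathfrak g_2=t$, and $\mathfrak g_3=0$. Hence $\mathfrak g_i=0$ for all $i\ge3$. Then $\HS_R$ has degree $n+2t>n$, which is impossible.
\end{proof}

\section{General quadrics in a polynomial ring}\label{poly}

In this section and the next we assume $\chr\K\ne2$.

\begin{thm}\label{mainS}
Let $1\le t\le\binom{n+1}2$, let $W\in\Gr(t,S_2)$, and let $R=S/(W)$. For general $W$, the algebra $R$ is LG-quadratic if and only if
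\[t\le n,\qquad\text{or}\qquad t>\tbinom n2,\qquad\text{or}\qquad(n,t)=(4,6).\]
For very general $W$, it is Koszul and not LG-quadratic if and only if $n\ge5$ and $n(n+2)/4\le t\le\binom n2$.
\end{thm}

The difficulty lies in the range $n\le s\le n^2/4$. If an Artinian algebra has a quadratic initial ideal, then the square of the smallest variable is zero in it; compare \cite{ERT94}. By Lemma~\ref{Gquad}, a general $R$ in this range is therefore not G-quadratic. We will show that, with two exceptions, lifting does not help. The exception $(n,s)=(4,4)$ is LG-quadratic. The exception $(n,s)=(5,6)$ has a nontrivial lift, but we show in Section~\ref{nine} that this lift is not G-quadratic.

The first exception is an Artinian counterpart of the classical relation between nine points in $\PP^4$ and pairs of cubic scrolls, which comes from the Gale transform \cite{EP00}.

\begin{prop}\label{foursix}
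Six general quadrics in four variables define an LG-quadratic algebra.
\end{prop}

\begin{proof}
Consider the rational map that sends a pair of $2\times3$ matrices of linear forms in $x_1,x_2,y_1,y_2$ to the span of their six maximal minors. We compute its differential at the pair
\[\begin{pmatrix}x_1&x_2&0\\0&x_1&x_2\end{pmatrix},\qquad\begin{pmatrix}y_1&y_2&0\\0&y_1&y_2\end{pmatrix}.\]
Add $\epsilon y_k(c_{ij})$ to the first matrix, with $c_{ij}\in\K$. To first order, its minors change by $\epsilon y_k$ times
\[(c_{11}+c_{22})x_1-c_{21}x_2,\qquad c_{23}x_1+c_{11}x_2,\qquad(c_{12}+c_{23})x_2-c_{13}x_1.\]
These are three arbitrary linear forms in $x_1,x_2$. By symmetry the differential maps onto the tangent space of $\Gr(6,S_2)$, so the map is dominant.

Let $A$ be the tensor product of two copies of the ring defined by the maximal minors of a generic $2\times3$ matrix. It is G-quadratic and Cohen--Macaulay of dimension $8$, with $12$ variables. We have shown that a general $R$ is the quotient of $A$ by $8$ linear forms. As $R$ is Artinian, they form a regular sequence.
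\end{proof}

We turn to lifts in general. The following fact is standard.

\begin{lem}\label{cone}
If a polynomial extension $A[z]$ is G-quadratic, then so is $A$.
\end{lem}

\begin{proof}
Fix coordinates and an order giving a quadratic initial ideal for $A[z]$. The hyperplane $A_1\subset A[z]_1$ has a basis with distinct leading variables. After a triangular substitution we may thus assume that $A_1$ is spanned by variables. The defining ideal is generated in these variables, so its reduced Gr\"obner basis involves only them.
\end{proof}

Suppose that $R_3=0$. Each $f\in V^*$ extends to a derivation $\partial_f$ of $S$, which induces an element of $\Hom_S(I,R)_{-1}$. If $f\ne0$, the quadrics killed by $\partial_f$ are those in $\Sym^2(\ker f)$. Since $R$ is Artinian, we obtain an embedding $V^*\subseteq\Hom_S(I,R)_{-1}$. Set
\[\delta(W)=\dim\Hom_S(I,R)_{-1}-n.\]
The space $\Hom_S(I,R)_{-1}$ is the kernel of the natural map $\Hom(W,V)\to\Hom(Z,R_2)$, where $Z=\ker(V\otimes W\to S_3)$. Hence $\delta$ is upper semicontinuous on the open set where $R_3=0$.

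A lift of $R$ of Krull dimension $d$ has the form $A=S[z_1,\ldots,z_d]/J$, where $\mathbf z=z_1,\ldots,z_d$ is regular on $A$ and $J/(\mathbf z)J\cong I$. Thus $J$ is generated by quadrics
\[w+\sum_iz_i\phi_i(w)+\psi(w)\qquad(w\in W),\]
for unique linear maps $\phi_i\colon W\to V$ and $\psi\colon W\to\K[\mathbf z]_2$. Each $\phi_i$ belongs to $\Hom_S(I,R)_{-1}$, since it is the reduction modulo $\mathbf z$ of the homomorphism $\partial/\partial z_i\colon J\to A$.

\begin{lem}\label{lifts}
Suppose that $R_3=0$, $s\ge n$, and $\delta(W)\le1$.
\begin{enumerate}
\item If $R$ is LG-quadratic, then it has a G-quadratic lift of dimension at most $\delta(W)$.
\item A lift of dimension one is determined by $\phi_1$. Up to isomorphism, there is at most one such lift other than $R[z]$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\Hom_S(I,R)_{-2}=0$. If $\chi$ is a nonzero element, then $V\chi$ is an $n$-dimensional subspace of $\Hom_S(I,R)_{-1}$. The hypotheses force $n\ge2$, so $V\chi$ contains some $\partial_f\ne0$. Then a hyperplane $W'\subset W$ lies in $\Sym^2(\ker f)$. As $R$ is Artinian, the remaining generator of $I$ can be taken monic of degree two in a variable $x\notin\ker f$. So $R$ is free with basis $1,x$ over $\Sym(\ker f)/(W')$. This gives $\HS_R(-1)=0$, contrary to $s\ge n$.

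(1) Take a G-quadratic lift $A$ with $d$ minimal, and suppose $d>\delta(W)$. Then $\sum c_i\phi_i+\partial_f=0$ for some $f\in V^*$ and some $c_i\in\K$, not all zero. The derivation $\partial=\sum c_i\,\partial/\partial z_i+\partial_f$ therefore induces a homomorphism
\[J\to(\mathbf z)A/(\mathbf z)^2A\cong R(-1)^d.\]
It factors through $I$, and its components lie in $\Hom_S(I,R)_{-2}=0$. Thus $\partial J_2=0$, and $J$ is generated by quadrics in the hyperplane $H$ of linear forms killed by $\partial$. After changing the basis $\mathbf z$ we have $z_1,\ldots,z_{d-1}\in H$ and $z_d\notin H$. Then $A=A'[z_d]$, where $A'$ is a lift of dimension $d-1$. By Lemma~\ref{cone} this contradicts minimality.

(2) Let $J$ and $J'$ define lifts with the same $\phi_1$. Corresponding generators differ by $z^2\chi(w)$ for a linear map $\chi\colon W\to\K$. A relation $\sum a_iw_i=0$ on elements of $W$ lifts to a relation on the generators of $J$. Apply it to the generators of $J'$, cancel the nonzerodivisor $z^2$, and set $z=0$. This gives $\sum a_i\chi(w_i)\in I$. Hence $\chi\in\Hom_S(I,R)_{-2}=0$, and $J=J'$. Finally, the substitution $v\mapsto v+f(v)z$, $z\mapsto cz$ with $c\ne0$ replaces $\phi_1$ by $c\phi_1+\partial_f$. There are at most two orbits, and the orbit of $0$ gives $R[z]$.
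\end{proof}

The central step is the following computation of $\delta$.

\begin{prop}\label{tnt}
Let $n\ge5$ and $n\le s\le n^2/4$, with $(n,s)\ne(5,6)$. Then $\delta(W)=0$ for general $W$.
\end{prop}

We will perturb a bigraded algebra and keep terms of first order. This leads to a system of linear equations, which we study first. Write $V=X\oplus Y$ with $\dim X=a$ and $\dim Y=b$, and fix a basis $y_1,\ldots,y_b$ of $Y$. Let $L\subseteq X\otimes Y$ have codimension $s$, and let $\theta=(\theta_1,\ldots,\theta_b)$ be a tuple of symmetric bilinear maps $X\times X\to X$. The unknowns are symmetric bilinear maps $\mu\colon X\times X\to X$ and $\beta\colon X\times X\to Y$. We call $(\mu,\beta)$ a \emph{solution} if
\begin{equation}\label{system}
\sum_i\bigl[\theta_i(x,\mu(x',x''))+\mu(x,\theta_i(x',x''))\bigr]\otimes y_i+x\otimes\beta(x',x'')
\end{equation}
is symmetric in $x,x',x''\in X$ modulo $L$. For $f\in X^*$, the formulas
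\[\mu(x,x')=f(x)x'+f(x')x,\qquad\beta(x,x')=-\sum_if(\theta_i(x,x'))y_i\]
give an $a$-dimensional space of \emph{trivial} solutions. We call $(L,\theta)$ \emph{rigid} if there are no others. This is an open condition on $(L,\theta)$.

\begin{lem}\label{product}
Let $x_1,\ldots,x_a$ be a basis of $X$, where $a\ge3$. Put $v_i=x_{i+1}$ for $i<a$ and $v_a=x_1+x_2$. Define $\vartheta(x_i,x_i)=v_i$ and $\vartheta(x_i,x_j)=0$ for $i\ne j$. Let $\mu\colon X\times X\to X$ and $\gamma\colon X\times X\to\K$ be symmetric bilinear maps such that
\[F(x,x',x'')=\vartheta(x,\mu(x',x''))+\mu(x,\vartheta(x',x''))+\gamma(x',x'')x\]
is symmetric. Then $\mu(x,x')=f(x)x'+f(x')x$ and $\gamma=-f\circ\vartheta$ for some $f\in X^*$.
\end{lem}

\begin{proof}
Write $\mu(x_j,x_k)=\sum_i\mu^i_{jk}x_i$ and $\gamma_{jk}=\gamma(x_j,x_k)$. No nonzero vector lies in three of the planes $\langle x_i,v_i\rangle$. For distinct $i,j,k$, the vector $F(x_i,x_j,x_k)=\mu^i_{jk}v_i+\gamma_{jk}x_i$ lies in three of them by symmetry, so it is zero. Thus for $j\ne k$ we have $\gamma_{jk}=0$, and we may write $\mu(x_j,x_k)=m_{jk}x_k+m_{kj}x_j$. The equation $F(x_j,x_i,x_i)=F(x_i,x_i,x_j)$ becomes
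\begin{equation}\label{eij}
\mu(x_j,v_i)=m_{ji}v_i-\mu^j_{ii}v_j-\gamma_{ii}x_j\qquad(i\ne j).
\end{equation}

If $i<a$ and $j\ne i,i+1$, then $x_j,x_{i+1},v_j$ are independent, and \eqref{eij} gives
\begin{equation}\label{coeffs}
\mu^j_{ii}=0,\qquad m_{j,i+1}=m_{ji},\qquad m_{i+1,j}=-\gamma_{ii}.
\end{equation}
So for fixed $j$, the number $m_{jk}$ is constant for $k<j$ and constant for $k>j$. For $1<j<a$, the coefficient of $x_1$ in \eqref{eij} with $i=a$ gives $m_{j1}+\mu^1_{j2}=m_{ja}$. Here $\mu^1_{j2}=0$, by the first paragraph if $j\ne2$ and by \eqref{coeffs} if $j=2$. Hence $m_{jk}$ depends only on $j$; call it $f(x_j)$.

After subtracting the pair attached to $f$, we may assume that all $m_{jk}$ vanish. Then $\gamma_{ii}=0$ for $i<a$ by \eqref{coeffs}, and \eqref{eij} gives
\begin{align*}
\mu(x_{i+1},x_{i+1})&=-\mu^{i+1}_{ii}v_{i+1}&&(i<a),\\
\mu(x_j,x_j)&=-\mu^j_{aa}v_j-\gamma_{aa}x_j&&(j=1,2).
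\end{align*}
The two expressions for $\mu(x_2,x_2)$ show that $\gamma_{aa}=0$. It follows that $\mu(x_i,x_i)=c_iv_i$ for all $i$, with $c_{i+1}=-c_i$ and $c_1=c_2=-c_a$. Thus $2c_1=0$, and so $\mu=0$ and $\gamma=0$.
\end{proof}

\begin{lem}\label{rigid}
If $a\ge3$, $b\ge2$, and $a+b\le s\le ab$, then a general pair $(L,\theta)$ is rigid.
\end{lem}

\begin{proof}
Let $Y'=\langle y_2,\ldots,y_b\rangle$. We first find a linear map $\pi$ on $X\otimes Y'$, of rank at most $b$, with the following property: if $\lambda\colon X\to Y'$ is linear and $\pi(x\otimes\lambda(x'))$ is symmetric in $x,x'$, then $\lambda=0$.

If $b=2$, any map of rank two will do, since a nonzero $\lambda$ would force $\pi$ to have rank at most one. If $b\ge3$, let $B$ be the cyclic permutation of a basis of $Y'$, and let $C$ be diagonal with distinct entries. Then $BC-CB$ is invertible. Define $\pi\colon X\otimes Y'\to Y'$ by letting $x_1,x_2,x_3$ act as $1,B,C$ and the other $x_i$ as $0$. Symmetry gives $\lambda(x)=\pi(x\otimes\lambda(x_1))$ and then $(BC-CB)\lambda(x_1)=0$. So $\lambda=0$.

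The kernel of $\pi$ has codimension at most $a+b$ in $X\otimes Y$, so we may choose $L\subseteq\ker\pi$ of codimension $s$. Take $\theta=(\vartheta,0,\ldots,0)$, and write a solution as $(\mu,\gamma y_1+\beta')$ with $\beta'$ valued in $Y'$. The coefficient of $y_1$ in \eqref{system} is the map $F$ of Lemma~\ref{product}, which determines $(\mu,\gamma)$. Applying $\pi$ to the rest of \eqref{system} gives $\beta'(-,x'')=0$ for every $x''$. Thus this pair is rigid, and hence so is a general one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tnt}]
Take $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$, and regard $X\otimes Y$ as a subspace of $S_2$. Choose $L$, $\theta$, and $\theta'$ general, where $\theta'$ is the analogue of $\theta$ with $X$ and $Y$ interchanged. Let $\mathcal O=\K[\tau]_{(\tau)}$, and let $\widetilde I\subseteq S\otimes\mathcal O$ be generated by $L$ and the quadrics
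\[g(x,x')=xx'-\tau\sum_i\theta_i(x,x')y_i,\qquad yy'-\tau\sum_i\theta'_i(y,y')x_i\]
for $x,x'\in X$ and $y,y'\in Y$. The quotient $\widetilde R$ has $\widetilde R_2=((X\otimes Y)/L)\otimes\mathcal O$, and $\widetilde R_3=0$ by Nakayama's lemma. Its fiber at $\tau=0$ is $\overline R=S/(X^2+Y^2+L)$.

The module $\Hom(\widetilde I,\widetilde R)_{-1}$ is the kernel of a map of finite free $\mathcal O$-modules, and hence is a direct summand of the source. Its rank is therefore the dimension of the space of reductions $\overline\phi$ modulo $\tau$ of its elements $\phi$. By semicontinuity it suffices to show that every $\overline\phi$ has the form $\partial_f$ with $f\in V^*$.

Write
\[\phi(g(x,x'))\equiv\mu(x,x')+\alpha(x,x')+\tau\bigl(\nu(x,x')+\beta(x,x')\bigr)\pmod{\tau^2},\]
with $\mu,\nu$ valued in $X$ and $\alpha,\beta$ valued in $Y$. We have
\[xx'x''\equiv x\,g(x',x'')+\tau\sum_iy_i\,g(x,\theta_i(x',x''))\pmod{\tau^2\widetilde I},\]
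because $\widetilde I$ contains all cubics. Apply $\phi$, and recall that products of two elements of $X$, or of two elements of $Y$, are divisible by $\tau$ in $\widetilde R$. We find that $\phi(xx'x'')$ has constant term $x\,\alpha(x',x'')$ and that its coefficient of $\tau$ is \eqref{system}. Both are symmetric, so $(0,\alpha)$ and $(\mu,\beta)$ are solutions. By Lemma~\ref{rigid}, $\alpha=0$ and $\overline\phi$ agrees on $X^2$ with $\partial_f$ for some $f\in X^*$.

If $n\ge6$, the same argument shows that $\overline\phi$ agrees on $Y^2$ with $\partial_{f'}$ for some $f'\in Y^*$. If $n=s=5$, we check this directly. We may choose bases so that $L$ is spanned by $w=x_1y_1+x_2y_2$. Write $\overline\phi(yy')=\kappa(y,y')+\alpha'(y,y')$, with $\kappa$ valued in $Y$ and $\alpha'$ in $X$. Since $y_1\alpha'(y_2,y)-y_2\alpha'(y_1,y)\in\K w$, there is $c\in Y^*$ with
\[\alpha'(y_2,y)=c(y)x_1,\qquad\alpha'(y_1,y)=-c(y)x_2.\]
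The symmetry of $\alpha'$ forces $c=0$. Next, apply $\overline\phi$ to $yw=x_1(yy_1)+x_2(yy_2)$. This gives $\kappa(y,y_i)=f'(y_i)y+c'(y)y_i$ for some $c'\in Y^*$, where $f'(y_i)$ is the coefficient of $x_i$ in $\overline\phi(w)$. The symmetry of $\kappa$ forces $c'=f'$, as required.

In all cases $\overline\phi-\partial_f-\partial_{f'}$ vanishes on the ideal $(X^2+Y^2)$, which contains every cubic. It therefore maps $L$ into the socle of $\overline R$. It remains to see that this socle, which is bigraded, contains no nonzero linear form. If $X\otimes y\subseteq L$ with $y\ne0$, then $(0,\gamma y)$ is a solution for every symmetric form $\gamma$, contrary to rigidity. For $n\ge6$ the same argument excludes $x\otimes Y\subseteq L$, and for $n=5$ this is excluded by $\dim L=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainS}]
If $t\le n$, then $I=(q_1,\ldots,q_t)$ is a complete intersection. As observed by Caviglia \cite{Caviglia}, the quadrics $z_i^2+q_i$ then define a G-quadratic lift. If $t>\binom n2$, that is, $s\le n-1$, then $R$ is G-quadratic by Lemma~\ref{Gquad}.

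Suppose $t>n$ and $s>n^2/4$. Then $R$ is not Koszul, and hence not LG-quadratic. Indeed, if it were Koszul, Lemmas~\ref{cubics} and \ref{koszul} would give $\HS_R(\zeta)\equiv(1-\zeta^2)^t/(1-\zeta)^n$ modulo $\zeta^4$. Its Poincar\'e series would be $(1+\zeta)^n/(1-\zeta^2)^t$ modulo $\zeta^4$, so its third deviation would vanish. This happens only for complete intersections \cite[Theorem 7.3.3]{Avramov}, and $t>n$.

There remains the range $n\le s\le n^2/4$, which is the range $n(n+2)/4\le t\le\binom n2$. Here $n\ge4$, and $R$ is Koszul for very general $W$ by Lemma~\ref{koszul}. If $n=4$, then $t=6$ and Proposition~\ref{foursix} applies. The case $(n,s)=(5,6)$ is Proposition~\ref{fivenine} below. In all other cases $\delta(W)=0$ by Proposition~\ref{tnt}. Since $R$ is not G-quadratic, Lemma~\ref{lifts}(1) shows that it is not LG-quadratic.
\end{proof}

\section{Nine quadrics in five variables}\label{nine}

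This section completes the proof of Theorem~\ref{mainS}.

\begin{prop}\label{fivenine}
Nine general quadrics in five variables do not define an LG-quadratic algebra.
\end{prop}

There are two steps. We show that $\delta(W)\le1$ and that $R$ lifts to the coordinate ring of twelve general points in $\PP^5$. We then show that this ring is not G-quadratic. Shafarevich's smoothability problem in embedding dimension five is the subject of \cite{Zhao}, and we claim no priority for the first step.

Let $\mathcal H$ be the variety of smoothable subschemes $\Gamma\subset\mathbb A^5=\{z\ne0\}\subset\PP^5$ of length $12$ whose homogeneous coordinate ring $A_\Gamma$ has Hilbert function $1,6,12,12,\ldots$. It is open in the smoothable component of the Hilbert scheme, so it is irreducible of dimension $60$. Setting $z=0$ in the nine quadrics through $\Gamma$ defines a morphism $\rho\colon\mathcal H\to\Gr(9,S_2)$. If $W=\rho(\Gamma)$ and $R_3=0$, then $A_\Gamma$ is a lift of $R$.

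\begin{lem}\label{dominant}
The morphism $\rho$ is dominant, and $\delta(W)\le1$ for general $W\in\Gr(9,S_2)$.
\end{lem}

\begin{proof}
Let $A$ be the quotient of $\K[x_1,x_2,x_3,y_1,y_2,y_3]$ by the quadrics
\[x_ix_j,\quad y_iy_j\quad(i\ne j),\qquad g_i=x_i^2-y_ix_{i+1},\]
with indices modulo $3$. The scheme $\Gamma_0=\operatorname{Proj}A$ is supported at three points. Where $y_1=1$ its ring is $\K[x_1,x_3]/(x_1^3,x_1x_3,x_3^2)$, and similarly at the other two points. So $\Gamma_0$ has length $12$. It is smoothable, as is every finite subscheme of a smooth surface \cite{Fogarty}.

Put $z=y_1+y_2+y_3$ and $R=A/(z)=S/(W_0)$. Let $X$ and $Y$ be the spans of the $x_i$ and of the $y_i$ in $S_1$, so $\dim Y=2$. Then $Y^2\subseteq W_0$, $R_2=X\otimes Y$, and $R_3=0$. The length of $R$ equals the multiplicity of $A$, so $z$ is regular on $A$. Hence $A=A_{\Gamma_0}$, $\Gamma_0\in\mathcal H$, and $\rho(\Gamma_0)=W_0$.

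Let $\phi\in\Hom_S((W_0),R)_{-1}$. The equations $y_1\phi(y_2y)=y_2\phi(y_1y)$ for $y\in Y$ show that $\phi(Y^2)\subseteq Y$. Note that $x_iR_1\subseteq\langle x_i,x_{i+1}\rangle\otimes Y$, and that the linear forms killed by $x_i$ are spanned by $x_{i+1}$ and $x_{i+2}$. The element $\phi(x_1x_2x_3)$ lies in all three spaces $x_iR_1$, so it is zero. It follows that $\phi(x_ix_j)=m_{ij}x_j+m_{ji}x_i$ for $i\ne j$, with $m_{ij}\in\K$. Now apply $\phi$ to
\[x_{i+2}\,g_i=x_i(x_ix_{i+2})-y_i(x_{i+1}x_{i+2}).\]
The component in $x_{i+1}\otimes Y$ gives $m_{i+2,i}=m_{i+2,i+1}$. After subtracting $\partial_f$ for a suitable $f\in X^*$, we may thus assume that all $m_{ij}$ vanish. The same relation then gives $\phi(g_i)=d_ix_i+c_ix_{i+1}$ for scalars $c_i,d_i$. Finally, the relation
\[x_{i+1}\,g_i+y_i\,g_{i+1}+x_{i+2}(y_iy_{i+1})=x_i(x_ix_{i+1})\]
gives $d_{i+1}=0$ and $\phi(y_iy_{i+1})=-c_iy_{i+1}-c_{i+1}y_i$. So $\phi$ is determined by $f$ and $c_1,c_2,c_3$. Hence $\delta(W_0)\le1$, and the same holds for general $W$.

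By Lemma~\ref{lifts}(2), the nonempty fiber $\rho^{-1}(W_0)$ maps injectively to $\Hom_S((W_0),R)_{-1}$, so it has dimension at most $6$. The image of $\rho$ therefore has dimension at least $54=\dim\Gr(9,S_2)$.
\end{proof}

\begin{lem}\label{twelve}
If $\Gamma\subset\PP^5$ consists of twelve general points, then $A=A_\Gamma$ is not G-quadratic.
\end{lem}

\begin{proof}
We use two properties of $\Gamma$.
\begin{enumerate}
\item[(a)] No product of two nonzero linear forms vanishes on $\Gamma$.
\item[(b)] There are no independent linear forms $a,b,c$ such that $b^2,bc\in aA_1$ and $c$ vanishes at every point of $\Gamma$ where $a$ does.
\end{enumerate}
Property (a) holds because two hyperplanes contain at most ten of the points. If (b) fails, with $b^2=a\ell$ and $bc=a\ell'$, then
\[\begin{pmatrix}a&b&c\\b&\ell&\ell'\end{pmatrix}\]
has rank at most one on $\Gamma$. If row and column operations produced a zero entry, then by (a) they would produce a zero row or column, contrary to the independence of $a,b,c$. So the matrix is $1$-generic, and its minors define a cubic rational normal scroll of dimension three \cite{EH87}. The entries are dependent, so this scroll is a cone over a cubic surface scroll or over a twisted cubic. Such cones form families of dimensions $5+18$ and $8+12$. Twelve points on one of them depend on at most $23+36<60$ parameters. This proves (b).

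Suppose that the ideal of $\Gamma$ has a quadratic initial ideal $M$, in coordinates $x_1<\cdots<x_6$. By (a), $x_1^2$ is standard. Let $N$ be the set of variables $x_i\ne x_1$ such that $x_1x_i$ is standard. Since $\dim A=1$, we have $x_i^2\in M$ for $x_i\in N$. The normal form of such an $x_i^2$ lies in $(x_1,\ldots,x_{i-1})$, so $x_i$ vanishes at each point of $\Gamma$ where $x_1,\ldots,x_{i-1}$ do.

\medskip
\noindent Claim 1: $x_1x_j\in M$ for some $j$, and the least such $j$ is at least $5$.
\medskip

Suppose first that $N=\{x_2,\ldots,x_6\}$. Then $x_1$ vanishes nowhere on $\Gamma$, and $x_2^2\in x_1A_1$. The Hilbert function shows that there are six standard quadrics and no standard cubics in the variables of $N$. If all four $x_2x_k$ with $k\ge3$ were standard, a fifth standard quadric would produce a standard cubic. So there is a least $k\ge3$ with $x_2x_k\in M$. A quadratic monomial smaller than $x_2x_k$ is divisible by $x_1$ or involves only $x_2,\ldots,x_{k-1}$. A standard one of the second kind is divisible by $x_2$, since otherwise its product with $x_2$ would be standard. The normal form of $x_2x_k$ thus gives $x_2c\in x_1A_1$, where $c$ has leading variable $x_k$. This contradicts (b).

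Now let $j$ be least with $x_1x_j\in M$. By (a), the normal form of $x_1x_j$ is not divisible by $x_1$, so it involves some $x_ix_k$ with $1<i<k<j$. Hence $j\ge4$. If $j=4$, then $x_2^2,x_2x_3\in x_1A_1$, and $x_1,x_2,x_3$ contradict (b).

\medskip
\noindent Claim 2: Put $y=x_j$. We can write $N=\{p,q,u,v\}$, with $p<q$ and $u<v$, so that
\[M=(x_1y,\ py,\ qy,\ y^2,\ p^2,\ q^2,\ u^2,\ uv,\ v^2).\]

The points of $\Gamma$ with $x_1=0$ lie on the line $x_1=\cdots=x_4=0$, so there are at most two of them. Under the Gr\"obner degeneration all other points tend to $[1:0:\cdots:0]$. The length $\lambda$ of the scheme defined by $M$ at this point therefore satisfies $10\le\lambda\le12$.

This length is the number of standard monomials in the variables of $N$, all of which are squarefree. Let $m_i$ be the number of degree $i$. Since $y\notin N$, we get $|N|=4$, $m_4=0$, and $\lambda=5+m_2+m_3$. A graph on four vertices without triangles has at most four edges, so $m_3\ge1$. Of the twelve standard quadrics, $5+m_2$ are not divisible by $y$. Of the twelve standard cubics, $5+m_2+m_3$ are not divisible by $y$. So $y$ divides more standard quadrics than standard cubics. This forces $y^2\in M$, for otherwise multiplication by $y$ would embed the first set in the second.

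Thus $M$ is supported at a single point, and $\lambda=12$. The only graph on four vertices with $m_2+m_3=7$ is the complete graph with one edge $uv$ removed, for which $m_2=5$ and $m_3=2$. Then $y$ divides two standard quadrics and no standard cubic, so those quadrics are $yu$ and $yv$. This proves the claim.

\medskip
\noindent Claim 3: For fixed coordinates and order, the ideals with initial ideal $M$ form a family $\Sigma$ of dimension at most $44$.
\medskip

The coefficients of the reduced Gr\"obner basis make $\Sigma$ an affine scheme, which a one-parameter torus contracts to the point $M$. So it suffices to bound the tangent space at $M$. A tangent vector is a homomorphism $\phi\colon M\to\K[x_1,\ldots,x_6]/M$ of degree zero that sends each generator to a combination of smaller standard monomials. Write $m\to m'$ for the coefficient of $m'$ in $\phi(m)$. We first show that $\phi$ is determined by the following $62$ coefficients.
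\begin{center}
\begin{tabular}{llr}
\toprule
$m$ & $m'$ & number\\
\midrule
$p^2,\ q^2$ & all standard quadrics & 24\\
$u^2,\ uv,\ v^2$ & $\{u,v\}\cdot\{x_1,p,q,y\}$ & 24\\
$x_1y$ & all standard quadrics except $pu,pv,qu,qv$ & 8\\
$py,\ qy,\ y^2$ & $yu,\ yv$ & 6\\
\bottomrule
\end{tabular}
\end{center}
Suppose they all vanish. Then $\phi$ sends $u^2,uv,v^2$ into $D=\langle x_1^2,x_1p,x_1q,pq\rangle$. The space $uD+vD$ has dimension $8$, so the equations $v\phi(u^2)=u\phi(uv)$ and $v\phi(uv)=u\phi(v^2)$ show that these three images vanish. Next, $\phi(x_1y)\in\langle pu,pv,qu,qv\rangle$, and $r\phi(x_1y)=x_1\phi(ry)$ for $r\in\{p,q,y\}$. For $r=p,q$ the left side lies in $\langle pqu,pqv\rangle$, so both sides are zero, and hence $\phi(x_1y)=0$. Each $\phi(ry)$ is then killed by $x_1$. It therefore lies in $\langle yu,yv\rangle$, and so it vanishes.

It remains to find $18$ coefficients in the table with $m'>m$, since these are zero for a tangent vector. Three are $x_1y\to yu$, $x_1y\to yv$, and $p^2\to pq$. Each of the six pairs $r\in\{p,q,y\}$, $w\in\{u,v\}$ gives two more:
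\begin{align*}
&uw\to ur,\quad vw\to vr&&\text{if }r>w,\\
&r^2\to rw,\quad ry\to wy&&\text{if }w>r\text{ and }r\ne y,\\
&y^2\to yw,\quad x_1y\to x_1w&&\text{if }w>r=y.
\end{align*}
Finally, $x_2$ is either $p$ or $u$. In the first case we add $p^2\to qu,qv,yu$, and in the second $u^2\to vp,vq,vy$. These $18$ coefficients are distinct, which proves the claim.

\medskip
The family $\Sigma$ is stable under the triangular substitutions, which form a subgroup of codimension $15$ in $\mathrm{GL}_6$. Its translates therefore form a family of dimension at most $59$. Moreover, $\Sigma$ depends only on $M$ and on the ordering of the quadratic monomials, so only finitely many families occur. They cannot contain the ideals of a dense set of $\Gamma\in\mathcal H$, since $\dim\mathcal H=60$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fivenine}]
By Lemmas~\ref{dominant} and \ref{twelve}, a general $W$ has $\delta(W)\le1$ and equals $\rho(\Gamma)$ for a reduced $\Gamma$ such that $A_\Gamma$ is not G-quadratic. Being reduced, $A_\Gamma$ is not isomorphic to $R[z]$. If $R$ were LG-quadratic, Lemma~\ref{lifts} would show that one of $R$, $R[z]$, and $A_\Gamma$ is G-quadratic. The first is not, since $W$ contains no nonzero square by Lemma~\ref{Gquad}. The second is then excluded by Lemma~\ref{cone}.
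\end{proof}

\section{Examples}\label{examples}

\begin{eg}\textbf{Few variables.}
The table lists the values of $t$ for which $t$ very general quadrics define a Koszul algebra that is not LG-quadratic.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$n$ & $\le4$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\midrule
$E$ & none & none & $6$ & $9,10$ & $12$--$15$ & $16$--$21$\\
$S$ & none & $9,10$ & $12$--$15$ & $16$--$21$ & $20$--$28$ & $25$--$36$\\
\bottomrule
\end{tabular}
\end{center}
Each of these algebras has the Hilbert series of the monomial algebra in the proof of Lemma~\ref{koszul}, so it is non-obstructed. The same is true for all $n$.
\end{eg}

\begin{eg}\label{rational}\textbf{Examples with integer coefficients.}
Let $\chr\K=0$, and take $(n,t)$ in either of the two ranges. Consider $t$ quadrics with integer coefficients that are congruent modulo a fixed prime $p$ to the monomials in the proof of Lemma~\ref{koszul}. They define an algebra that is free over $\Z_{(p)}$ and whose special fiber is Koszul. By semicontinuity they define a Koszul algebra over $\Q$. Such tuples are Zariski dense, so some of them lie in the open set on which $R$ is not LG-quadratic. Hence every case in the two ranges occurs over $\Q$.
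\end{eg}

\begin{eg}\textbf{A reduced example.}
The coordinate ring of twelve very general points in $\PP^5_{\mathbb C}$ is Koszul by a theorem of Conca, Trung, and Valla \cite{CTV01}. By Lemma~\ref{dominant} it is a lift of the algebra defined by nine general quadrics in five variables. By Proposition~\ref{fivenine} it is not LG-quadratic.
\end{eg}

\begin{rmk}
Theorem~\ref{mainE} holds in every characteristic. The proof of Theorem~\ref{mainS} uses $\chr\K\ne2$ in the study of lifts and in Lemma~\ref{product}, and we have not settled the commutative problem in characteristic two.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AHH97} A. Aramova, J. Herzog, and T. Hibi, \emph{Gotzmann theorems for exterior algebras and combinatorics}, J. Algebra 191 (1997), 174--211.

\bibitem{Avramov} L. L. Avramov, \emph{Infinite free resolutions}, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

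\bibitem{Caviglia} G. Caviglia, \emph{Koszul algebras, Castelnuovo--Mumford regularity, and generic initial ideals}, Ph.D. thesis, University of Kansas, 2004.

\bibitem{Conca00} A. Conca, \emph{Gr\"obner bases for spaces of quadrics of low codimension}, Adv. in Appl. Math. 24 (2000), 111--124.

\bibitem{Conca14} A. Conca, \emph{Koszul algebras and their syzygies}, in Combinatorial Algebraic Geometry, Lecture Notes in Math. 2108, Springer, 2014, 1--31.

\bibitem{CTV01} A. Conca, N. V. Trung, and G. Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. 89 (2001), 201--216.

\bibitem{DAli} A. D'Al\`i, \emph{On strongly Koszul algebras and tidy Gr\"obner bases}, arXiv:2512.11778.

\bibitem{EH87} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 3--13.

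\bibitem{EP00} D. Eisenbud and S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000), 127--173.

\bibitem{ERT94} D. Eisenbud, A. Reeves, and B. Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. 109 (1994), 168--187.

\bibitem{Fogarty} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem{FL02} R. Fr\"oberg and C. L\"ofwall, \emph{Koszul homology and Lie algebras with application to generic forms and points}, Homology Homotopy Appl. 4 (2002), no. 2, 227--258.

\bibitem{HL87} M. Hochster and D. Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra 15 (1987), 227--239.

\bibitem{IE78} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. 36 (1978), 145--188.

\bibitem{Jel19} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. Lond. Math. Soc. (2) 100 (2019), 249--272.

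\bibitem{MMM} P. Mantero, M. Mastroeni, and J. McCullough, \emph{Quadratic and Koszul licci ideals}, arXiv:2611.01224.

\bibitem{MM} J. McCullough and Z. Mere, \emph{G-quadratic, LG-quadratic, and Koszul quotients of exterior algebras}, arXiv:2105.13457.

\bibitem{PS15} S. Papadima and A. I. Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J. Reine Angew. Math. 706 (2015), 83--101.

\bibitem{Pinkham} H. C. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20, Soc. Math. France, 1974.

\bibitem{PP05} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Sha90} I. R. Shafarevich, \emph{Deformations of commutative algebras of class $2$}, Algebra i Analiz 2 (1990), no. 6.

\bibitem{Zhao} C. Zhao, \emph{The one-step Shafarevich gap in embedding dimension five}, arXiv:2606.22368.

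\end{thebibliography}

\end{document}
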